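\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\AT}{\operatorname{AT}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diff}{\operatorname{diff}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{Arc weights and list edge colouring of graphs of girth at least seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vizing conjectured that every graph of maximum degree $\Delta$ is $(\Delta+1)$-edge-choosable. It is not known whether $\Delta+O(1)$ colours suffice. Kostochka proved the conjecture for graphs of girth at least $8\Delta(\ln\Delta+1.1)$, and Molloy and Reed proved the general bound $\Delta+O(\Delta^{1/2}\log^4\Delta)$. We prove the conjecture up to an additive constant for all graphs of girth at least $7$: if $\Delta$ is large, then such a graph is $(\Delta+207)$-edge-choosable. The same bound holds for the Alon--Tarsi number of the line graph, and hence for online list edge colouring. The proof extends the use of arc weights by Zhou, Zhu and Zhu from edges to cliques. We show that an unbounded number of bipartite graphs, arranged according to the addition table of a cyclic group, can be combined at a total cost of four extra colours. We then decompose a regular graph of girth at least $7$ into boundedly many such arrangements, with bounded total loss.
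\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$, we write $N_G(v)$ for the set of neighbours of $v$, $d_G(v)$ for its degree, and $\Delta(G)$ for the maximum degree. The {\em girth} of $G$ is the length of a shortest cycle, and is infinite for a forest. The {\em line graph} $L(G)$ has vertex set $E(G)$, two edges being adjacent if they share an end. Let $\N=\{0,1,\ldots\}$ and $x^+=\max\{x,0\}$. For a statement $P$, let $[P]$ be $1$ if $P$ holds and $0$ otherwise.

\begin{definition}
A graph $G$ is {\em $k$-edge-choosable} if, whenever each edge is given a list of $k$ colours, $G$ has a proper edge colouring in which each edge receives a colour from its list. The {\em choice index} $\ch'(G)$ is the least such $k$.
\end{definition}

Clearly $\ch'(G)\ge\Delta$, where $\Delta=\Delta(G)$. Vizing conjectured that $\ch'(G)\le\Delta+1$ (see \cite{Kostochka}), and the List Edge Colouring Conjecture asserts that $\ch'(G)$ equals the chromatic index. Galvin \cite{Galvin} proved the latter for bipartite graphs. For general graphs, Kahn \cite{Kahn} proved that $\ch'(G)\le(1+o(1))\Delta$. The error term was reduced to $O(\Delta^{2/3}\sqrt{\log\Delta})$ by H\"aggkvist and Janssen \cite{HJ}, and to $O(\Delta^{1/2}\log^4\Delta)$ by Molloy and Reed \cite{MR}. Kostochka \cite{Kostochka} proved Vizing's conjecture for graphs of girth at least $8\Delta(\ln\Delta+1.1)$. As far as we know, no fixed lower bound on the girth was known to give a bounded error term.

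The {\em graph polynomial} of a graph $H$ with ordered vertex set is
$$P_H=\prod_{uv\in E(H),\,u<v}(x_u-x_v).$$
We say $H$ is {\em $f$-AT} if $P_H$ has a monomial $\prod_v x_v^{t(v)}$ with non-zero coefficient and $t(v)<f(v)$ for all $v$. The {\em Alon--Tarsi number} $\AT(H)$ is the least constant $k$ for which $H$ is $k$-AT. By the theorem of Alon and Tarsi \cite{AT}, $\ch'(G)\le\AT(L(G))$. The following is the main result.

\begin{theorem}\label{thm-main}
There is an integer $\Delta_0$ such that every graph $G$ of girth at least $7$ and maximum degree $\Delta\ge\Delta_0$ satisfies
$$\ch'(G)\le\AT(L(G))\le\Delta+207.$$
\end{theorem}

As $\AT(L(G))\le2\Delta-1$ for every graph with an edge, it follows that $\ch'(G)\le\Delta(G)+C$ for all graphs of girth at least $7$, where $C$ is an absolute constant. We do not obtain the conjectured constant $1$, and the proof does not apply to graphs of smaller girth.

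The method starts from the arc-weighted orientations of Zhou, Zhu and Zhu \cite{ZZZ}. Following Kozik and Podkanowicz \cite{KP}, they replace each factor $x_u-x_v$ by its multiple $x_u^{w}-x_v^{w}$. They choose the weights so that every possible rearrangement of the orientation meets a dominating arc, that is, an arc too heavy to be compensated at its head. This prevents cancellation. Now $x_u^w-x_v^w$ is a $2\times2$ determinant with exponents $0$ and $w$. In a line graph we can use a larger determinant, with any set of exponents, for the whole clique of edges at a vertex. This leads to the following definitions.

\begin{definition}
An {\em arc} of $G$ is an ordered pair $(u,v)$ with $uv\in E(G)$, so each edge gives two arcs. A {\em weighting} of $G$ assigns to each arc a weight $w(u,v)\in\N$ so that arcs leaving the same vertex have distinct weights. Let
$$S_w(u)=\{w(u,v):v\in N_G(u)\},\qquad \sigma_w(uv)=w(u,v)+w(v,u).$$
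Two weightings $w,w'$ are {\em equivalent}, written $w\sim w'$, if $S_w=S_{w'}$ and $\sigma_w=\sigma_{w'}$.
\end{definition}

Fix a linear order on each set $N_G(u)$. The {\em sign of $w$ at $u$} is the sign of the permutation that sorts the sequence $(w(u,v):v\in N_G(u))$. Let $\sgn(w)$ be the product of these signs over all vertices $u$.

\begin{definition}
Let $\diff(w)=\sum_{w'\sim w}\sgn(w')$. The weighting $w$ is {\em good} if $\diff(w)\ne0$.
\end{definition}

Changing the linear orders multiplies the signs of all weightings by the same factor, so being good does not depend on them.

\begin{lem}\label{lem-AT}
If $w$ is a good weighting of $G$, then $L(G)$ is $(\sigma_w+1)$-AT.
\end{lem}
\begin{proof}
For each vertex $u$, let $A_u=\det(x_{uv}^{\,s})$, with rows indexed by $v\in N_G(u)$ and columns by $s\in S_w(u)$ in increasing order. The polynomial $A_u$ is alternating, so it is divisible by the product of $x_e-x_f$ over all pairs of edges $e,f$ at $u$. Hence $\prod_uA_u$ is a multiple of $P_{L(G)}$. Expanding the determinants shows that the coefficient of $\prod_ex_e^{\sigma_w(e)}$ in $\prod_uA_u$ is $\diff(w)\neq 0$. So some monomial with non-zero coefficient in $P_{L(G)}$ divides $\prod_ex_e^{\sigma_w(e)}$.
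\end{proof}

The next lemma allows us to pass to subgraphs and to combine weightings. The restriction of $w$ to a subgraph $H$ is denoted by $w|H$.

\begin{lem}\label{lem-product}
Assume $G$ is the edge-disjoint union of spanning subgraphs $G_1,\ldots,G_k$, and $w$ is a weighting of $G$.
\begin{enumerate}
\item If $w$ is good, then $G_1$ has a good weighting $w_1$ with $\sigma_{w_1}(e)=\sigma_w(e)$ for all $e\in E(G_1)$.
\item If each $w|G_i$ is good, and $w'|G_i\sim w|G_i$ for all $i$ and all $w'\sim w$, then $w$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
At each vertex, list first the neighbours in $G_1$, then those in $G_2$, and so on. Then
$$\sgn(w')=\pm\prod_i\sgn(w'|G_i),$$
where the sign $\pm$ counts inversions between different subgraphs, and so depends only on the sets $S_{w'|G_i}(u)$.

For (1), partition the equivalence class of $w$ according to the weights outside $G_1$. Each part corresponds to one equivalence class of weightings of $G_1$, and contributes $\pm\diff(w_1)$ to $\diff(w)$, where $w_1$ belongs to that class. One of these contributions is non-zero.

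For (2), the equivalence class of $w$ is the product of the classes of the $w|G_i$. Hence $\diff(w)=\pm\prod_i\diff(w|G_i)$.
\end{proof}

In Section 2, we derive good weightings of bipartite graphs from a theorem of Glynn.

In Section 3, we define layered graphs, and choose weights which confine every equivalent weighting to the layers. The cost does not depend on the number of layers.

In Section 4, we decompose regular graphs of girth at least $7$ into boundedly many layered graphs, and prove Theorem \ref{thm-main}.

In Section 5, we give some consequences and open questions.

\section{Weightings of bipartite graphs}

Ellingham and Goddyn \cite{EG} used signed counts of edge colourings to prove the List Edge Colouring Conjecture for $1$-factorable planar graphs. Glynn \cite{Glynn} proved the Alon--Tarsi conjecture on Latin squares of order $p-1$, for odd primes $p$, by means of the following theorem.

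\begin{theorem}[\cite{Glynn}]\label{thm-Glynn}
Let $p$ be a prime and let $Z=(z_{jk})$ be an $n\times n$ matrix of indeterminates. If $(\ell_{jk})$ is a matrix over $\N$ with all row sums and column sums equal to $p-1$, then the coefficient of $\prod_{j,k}z_{jk}^{\ell_{jk}}$ in $(\det Z)^{p-1}$ is not divisible by $p$.
\end{theorem}

The usual passage from this coefficient to Latin squares works for any regular bipartite graph. We include it for completeness.

\begin{lem}\label{lem-bipartite}
Assume $q+1$ is an odd prime and $B$ is a bipartite graph with $\Delta(B)\le q$. Then $B$ has a good weighting $w$ with $\sigma_w(e)=q-1$ for every edge $e$.
\end{lem}
\begin{proof}
The graph $B$ is a subgraph of a $q$-regular bipartite graph. So by Lemma \ref{lem-product}(1), we may assume that $B$ is $q$-regular, with parts $\{u_1,\ldots,u_n\}$ and $\{v_1,\ldots,v_n\}$. The weightings with $\sigma_w=q-1$ correspond to the proper edge colourings $\phi:E(B)\to\{0,\ldots,q-1\}$, by
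$$w(u_j,v_k)=\phi(u_jv_k),\qquad w(v_k,u_j)=q-1-\phi(u_jv_k).$$
They exist by K\"onig's theorem, and they form one equivalence class.

Given $\phi$, define permutations $\pi_i$ by $\phi(u_jv_{\pi_i(j)})=i$. Consider the bijections
$$\alpha(u_jv_k)=(j,\phi(u_jv_k)),\qquad\beta(u_jv_k)=(k,\phi(u_jv_k))$$
from $E(B)$ to $\{1,\ldots,n\}\times\{0,\ldots,q-1\}$, and fix linear orders on these two sets. Up to factors independent of $\phi$, the sign of $\alpha$ is the product of the signs of $w$ at the vertices $u_j$, and the sign of $\beta$ is the product of its signs at the vertices $v_k$. The permutation $\beta\alpha^{-1}$ sends $(j,i)$ to $(\pi_i(j),i)$. Therefore $\sgn(w)=\pm\prod_i\sgn(\pi_i)$, with the same sign $\pm$ for all $\phi$. Thus $\diff(w)$ is, up to sign, the coefficient of $\prod_{u_jv_k\in E(B)}z_{jk}$ in $(\det Z)^q$. It is non-zero by Theorem \ref{thm-Glynn}.
\end{proof}

\section{Weightings of layered graphs}

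Janssen \cite{Janssen}, for Latin rectangles, and H\"aggkvist and Janssen \cite{HJ}, for complete graphs, prescribed out-degrees in the cliques of a line graph so that only one orientation survives. Their constructions follow a cyclic Latin square, and in \cite{HJ} certain values are omitted in each clique. We borrow these two features. The difference is that each symbol of the Latin square will now carry a bipartite graph of large degree, inside which the weighting is far from unique.

\begin{definition}
Assume $m\ge1$ and $q+1$ is an odd prime. A graph $H$ is {\em $(m,q)$-layered} if there is a mapping $a:V(H)\to\{0,\ldots,m-1\}$ such that, for each $c\in\{0,\ldots,m-1\}$, the edges $uv$ with
$$a(u)+a(v)\equiv c\pmod m$$
form a bipartite graph $H_c$ of maximum degree at most $q$. The graphs $H_c$ are the {\em layers} of $H$.
\end{definition}

An $(m,q)$-layered graph has maximum degree at most $mq$. The $(1,q)$-layered graphs are the bipartite graphs of maximum degree at most $q$.

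\begin{lem}\label{lem-layer}
Assume $G$ is the edge-disjoint union of spanning subgraphs $H$ and $G'$, where $H$ is $(m,q)$-layered. Let $K\in\N$. If $G'$ has a good weighting $w^*$ with $\sigma_{w^*}<K$, then $G$ has a good weighting $w$ with $\sigma_w<K+mq+4$.
\end{lem}
\begin{proof}
Let $h=q/2$ and $R=K+mq+3$. For an edge $e=uv$ of $H_c$, put $c(e)=c$ and $g(e)=[a(u)+a(v)<m]$. Then
\begin{equation}\label{eq-carry}
c(e)=a(u)+a(v)-m+mg(e),\qquad g(e)=[c(e)\ge a(u)]=[c(e)\ge a(v)].
\end{equation}
For each vertex $v$ and each $c$, define $\iota_{v,c}:\{0,\ldots,q-1\}\to\N$ by
$$\iota_{v,c}(i)=\begin{cases}ch+i,&\text{if } i<h,\\ R-ch-[c\ge a(v)]-(q-1-i),&\text{if } i\ge h.\end{cases}$$
Call a weight {\em low} if it is less than $mh$, and {\em high} if it is at least $R-mh=K+mh+3$. The values in the first line are low, and those in the second are high. Each $\iota_{v,c}$ is increasing. For fixed $v$, the images of the maps $\iota_{v,c}$ are pairwise disjoint, because $[c\ge a(v)]$ is non-decreasing in $c$. By \eqref{eq-carry}, for an edge $e=uv$ of $H_c$,
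\begin{equation}\label{eq-sum}
\iota_{u,c}(i)+\iota_{v,c}(j)=R-g(e)\quad\text{if and only if}\quad i+j=q-1.
\end{equation}

Let $w_c$ be a weighting of $H_c$ given by Lemma \ref{lem-bipartite}. Define
$$w(u,v)=\begin{cases}\iota_{u,c}(w_c(u,v)),&\text{if } uv\in E(H_c),\\ w^*(u,v)+mh+1,&\text{if } uv\in E(G').\end{cases}$$
The weights on $G'$ lie between $mh+1$ and $mh+K$, so they are neither low nor high. Hence $w$ is a weighting, and no arc has weight $mh$. Moreover,
\begin{equation}\label{eq-sigma}
\sigma_w(e)=R-g(e)\ge R-1\ \text{ on } E(H),\qquad \sigma_w(e)\le R-2\ \text{ on } E(G').
\end{equation}
In particular, $\sigma_w\le R<K+mq+4$.

The restriction $w|G'$ is a translate of $w^*$, so it is good. By \eqref{eq-sum}, the increasing maps $\iota_{v,c}$ give a sign-preserving bijection between the equivalence classes of $w_c$ and $w|H_c$. So $w|H_c$ is good. Let $w'\sim w$. By Lemma \ref{lem-product}(2), it remains to show that $w'$ and $w$ have equivalent restrictions to $G'$ and to each layer.

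\medskip
\noindent{\bf Claim 1} Under $w'$, each edge of $H$ has one low arc and one high arc, and no arc of $G'$ is low or high.

\medskip
As $\sigma_{w'}\le R$, the reverse of a high arc has weight at most $mh$, and hence is low. Since $S_{w'}=S_w$, there are exactly $|E(H)|$ high arcs and $|E(H)|$ low arcs under $w'$, and their total weight is the same as under $w$. So they form a set $E'$ of $|E(H)|$ edges with
$$\sum_{e\in E'}\sigma_w(e)=\sum_{e\in E(H)}\sigma_w(e).$$
By \eqref{eq-sigma}, $E'=E(H)$. This proves Claim 1.

\medskip
\noindent{\bf Claim 2} Under $w'$, the low arc of each edge of $H_c$ has weight in $\{ch,\ldots,ch+h-1\}$.

\medskip
Fix $b\in\{1,\ldots,m-1\}$. To a low arc of weight $x$ leaving $u$, give the charge
$$\lambda(u,x)=\left(a(u)-m+\tfrac12\right)[x\ge bh]-m(x-bh)^+.$$
To a high arc of weight $R-y$ leaving $v$, give the charge
$$\rho(v,y)=(a(v)-b)[y>bh]+(a(v)-b)^+[y=bh]+m(y-bh)^+.$$
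The charge of an arc depends only on its tail and its weight. So the total charge is the same for all weightings equivalent to $w$.

Take any such weighting, and an edge $e=uv$ of $H_c$ whose low arc $(u,v)$ has weight $x$. By Claim 1 and \eqref{eq-sigma}, its high arc has weight $R-y$, where $y=x+g(e)$. By \eqref{eq-carry},
$$\lambda(u,x)+\rho(v,y)=\begin{cases}
0,&\text{if } y<bh,\\
c-b+\frac12,&\text{if } y>bh,\\
(a(v)-b)^+,&\text{if } y=bh\text{ and }g(e)=1,\\
c+\frac12-\min\{a(v),b\},&\text{if } y=bh\text{ and }g(e)=0.
\end{cases}$$
In the first and third cases $x<bh$, and in the other two $x\ge bh$. Also $a(v)\le c$ in the third case and $a(v)>c$ in the fourth. It follows in each case that
\begin{equation}\label{eq-charge}
\lambda(u,x)+\rho(v,y)\le\left(c-b+\tfrac12\right)^+,
\end{equation}
with equality if and only if $[x\ge bh]=[c\ge b]$.

Under $w$, equality holds in \eqref{eq-charge} for every edge of $H$. As $w'$ has the same total charge, equality holds for every edge under $w'$ too. This is true for each $b$, and $0\le x<mh$, so $\lfloor x/h\rfloor=c$. This proves Claim 2.

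\medskip
By Claim 2 and \eqref{eq-sigma}, $w'(u,v)$ lies in the image of $\iota_{u,c}$ for every arc $(u,v)$ of $H_c$. At each vertex these images are disjoint, and by Claim 1 the arcs of $G'$ avoid them. As $S_{w'}=S_w$, we conclude that $w'|H_c\sim w|H_c$ for all $c$, and $w'|G'\sim w|G'$.
\end{proof}

\begin{theorem}\label{thm-layered}
If $G$ is the edge-disjoint union of graphs $G_1,\ldots,G_k$, where $G_i$ is $(m_i,q_i)$-layered, then
$$\AT(L(G))\le\sum_{i=1}^k(m_iq_i+4).$$
\end{theorem}
\begin{proof}
Start with the empty weighting of the edgeless graph on $V(G)$ and $K=0$. Apply Lemma \ref{lem-layer} $k$ times, and then apply Lemma \ref{lem-AT}.
\end{proof}

\section{Graphs of girth at least seven}

To deduce a bound $\Delta+O(1)$ from Theorem \ref{thm-layered}, we need a decomposition in which each vertex has degree exactly $q_i$ in all but boundedly many layers. We first find a fractional decomposition, and then round it with the following lemma. Its proof is the method of Beck and Fiala \cite{BF}.

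\begin{lem}\label{lem-round}
Assume $A$ is a bipartite graph whose vertex set is partitioned into groups. Let $z:E(A)\to[0,1]$ and $y:V(A)\to[0,1]$ be such that
\begin{equation}\label{eq-round}
b(\alpha)=y(\alpha)+\sum_{e\ni\alpha}z(e)
\end{equation}
is an integer for each vertex $\alpha$, and the sum of $y$ over each group is less than $1$. Then $A$ has a spanning subgraph $M$ with $d_M(\alpha)\in\{b(\alpha)-1,b(\alpha)\}$ for all $\alpha$, such that $d_M(\alpha)=b(\alpha)-1$ for at most two vertices in each group.
\end{lem}
\begin{proof}
Call a variable $z(e)$ or $y(\alpha)$ {\em floating} if its value lies in $(0,1)$. Call a group {\em active} if at least three of its $y$-variables are floating. We repeatedly change the floating variables, keeping the values $b(\alpha)$ and the sum of $y$ over each active group fixed.

Assume there are $s$ floating $z$-variables and $t$ floating $y$-variables, where $s+t>0$. An equation \eqref{eq-round} that contains a floating variable contains at least two. So at most $s+t/2$ of these equations contain floating variables, and there are at most $t/3$ active groups. If $t>0$, then there are fewer than $s+t$ constraints, and some non-zero change preserves them. If $t=0$, then the floating edges contain a cycle. It is even, so we can alternately increase and decrease $z$ along it. In either case, move until another variable reaches $0$ or $1$.

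At the end all variables are integers. Let $M$ consist of the edges with $z(e)=1$. At the first moment when a group is not active, its sum is still less than $1$. So all but at most two of its $y$-variables are $0$ at that moment, and they remain $0$.
\end{proof}

We use the Chernoff and Hoeffding inequalities, and the Lov\'asz Local Lemma in the following form (see \cite{AS}): if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others, and $ep(D+1)\le1$, then with positive probability none of them occurs.

\begin{lem}\label{lem-decompose}
Assume $\Delta$ is sufficiently large and $G$ is a $\Delta$-regular graph of girth at least $7$. Let $k=48$. Then there are integers $m,q$ with $kmq\le4\Delta/5$ such that $G$ is the edge-disjoint union of $k$ graphs that are $(m,q)$-layered and a bipartite graph of maximum degree at most $\Delta-kmq+2$.
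\end{lem}
\begin{proof}
Asymptotic notation refers to $\Delta\to\infty$ and is uniform in $G$. Let
$$m=\lceil\Delta^{1/6}\rceil,\qquad\mu=\frac{\Delta}{2km}.$$
By the prime number theorem, we can choose $q=(3/2+o(1))\mu$ so that $q+1$ is an odd prime. Then $kmq=(3/4+o(1))\Delta$.

Give each vertex $v$ a {\em side} in $\mathbb{Z}_2$ and labels $a_1(v),\ldots,a_k(v)\in\mathbb{Z}_m$, and give each edge an ordering of $\{1,\ldots,k\}$. All these choices are uniform and independent. An edge is {\em crossing} if its ends have different sides. Let $Z(uv)=\{s:a_s(u)=a_s(v)\}$. The {\em index} of an edge $e$ is defined from its ordering as follows.
\begin{itemize}
\item If $e$ is crossing, its index is the first element of $Z(e)$, or the first element of $\{1,\ldots,k\}$ if $Z(e)=\emptyset$.
\item If $e$ is not crossing, its index is the first element outside $Z(e)$. If there is no such element, $e$ has no index.
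\end{itemize}
The {\em type} of an arc $(u,v)$ records whether $uv$ is crossing, its index $s$ (if any), and $a_s(v)-a_s(u)$. It is determined by the ordering of $uv$ and by the differences between the sides and labels of $v$ and $u$. Along the edges of a forest, these differences are uniform and independent. Therefore:
\begin{equation}\label{eq-indep}
\text{arcs on distinct edges of a forest have independent, identically distributed types.}
\end{equation}

A {\em node} is a triple $(v,s,\delta)\in V(G)\times\{1,\ldots,k\}\times\mathbb{Z}_m$. We regard an edge $uv$ of index $s$ as joining the nodes $(u,s,\delta)$ and $(v,s,-\delta)$, where $\delta=a_s(v)-a_s(u)$. Let $A$ be the graph formed on the nodes by the crossing edges. It is bipartite, with parts given by the sides. For a node $\alpha$, write $N(\alpha)=N_A(\alpha)$ and $d(\alpha)=d_A(\alpha)$, and let $f(\alpha)$ be the number of non-crossing edges at $\alpha$.

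Let $\alpha=(v,s,\delta)$. By \eqref{eq-indep}, $f(\alpha)$ and $d(\alpha)$ are binomial random variables. For each edge $e$, the probability that $Z(e)$ has an element other than $s$ is at most $k/m=o(1)$. Hence
$$\begin{array}{lll}
\E f(\alpha)=(1+o(1))\mu,&\E d(\alpha)=(1+o(1))\mu,&\text{if }\delta\ne0,\\[2pt]
\E f(\alpha)=0,&\E d(\alpha)=(1+o(1))k\mu,&\text{if }\delta=0,
\end{array}$$
and the exact expectations depend only on whether $\delta=0$. Put
$$p(\alpha)=\frac{q-\E f(\alpha)}{\E d(\alpha)},\qquad\varepsilon(\alpha)=q-f(\alpha)-p(\alpha)d(\alpha).$$
Then $\E\varepsilon(\alpha)=0$. The number $p(\alpha)$ is $1/2+o(1)$ if $\delta\ne0$ and $1/32+o(1)$ if $\delta=0$, and it is the same at the two ends of any edge of $A$.

If every edge of $A$ is given the value $p(\alpha)$ of its ends, then $\varepsilon(\alpha)$ is the error in the degree of $\alpha$. We shall spread this error over the nodes at distance two. Call $\alpha$ {\em normal} if
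$$\mu/2\le d(\alpha)\le2k\mu\quad\text{and}\quad|\varepsilon(\alpha)|\le\mu^{2/3}.$$
By the Chernoff inequality, $\alpha$ fails to be normal with probability at most $\exp(-\Omega(\mu^{1/3}))$. Let $r(\alpha)=\varepsilon(\alpha)/d(\alpha)$ if $\alpha$ is normal, and $r(\alpha)=0$ otherwise. Thus $|r(\alpha)|\le2\mu^{-1/3}$ always. For nodes $\beta$ with $d(\beta)>0$, and for all nodes $\alpha$, let
$$\bar r(\beta)=\frac1{d(\beta)}\sum_{\gamma\in N(\beta)}r(\gamma),\qquad X(\alpha)=\sum_{\beta\in N(\alpha)}\bar r(\beta).$$

\medskip
\noindent{\bf Claim} For each node $\alpha$, the probability that all nodes of $\{\alpha\}\cup N(\alpha)$ are normal and $|X(\alpha)|>\mu^{-1/4}$ is at most $\exp(-\Omega(\mu^{1/6}))$.

\medskip
First consider a node $\gamma$ belonging to a vertex $x$. For an edge $e$ of $G$ at $x$, let $I_e$ be the event that $e$ is a crossing edge at $\gamma$. By \eqref{eq-indep}, the $\Delta$ edges at $x$ play symmetric roles, and $d(\gamma)=\sum_e[I_e]$. So
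$$\E(r(\gamma)\mid I_e)=\frac{\E(r(\gamma)d(\gamma))}{\E d(\gamma)}=-\frac{\E(\varepsilon(\gamma)[\gamma\text{ is not normal}])}{\E d(\gamma)},$$
where the last equality uses $\E\varepsilon(\gamma)=0$. As $|\varepsilon(\gamma)|\le2\Delta$, we obtain
\begin{equation}\label{eq-bias}
|\E(r(\gamma)\mid I_e)|\le\Delta^{-3}.
\end{equation}

Assume $\alpha$ belongs to the vertex $v$. Since $G$ has girth at least $7$, the edges with an end at distance at most two from $v$ form a tree. Condition on the types of the arcs leaving $v$ and its neighbours. This determines $N(\alpha)$, $r(\alpha)$, the sets $N(\beta)$ for $\beta\in N(\alpha)$, and whether the nodes of $\{\alpha\}\cup N(\alpha)$ are normal. We may assume that they are. Then
$$\sum_{\beta\in N(\alpha)}\frac1{d(\beta)}\le4k.$$

Write $X(\alpha)$ as a sum of terms $r(\gamma)/d(\beta)$. The terms with $\gamma=\alpha$ contribute at most $8k\mu^{-1/3}$ in absolute value. In the other terms, the nodes $\gamma$ belong to distinct vertices at distance two from $v$. At each of these vertices, only the type of the arc towards $v$ has been exposed, and its edge is known to be a crossing edge at $\gamma$. By \eqref{eq-indep}, these variables $r(\gamma)$ are conditionally independent, and their conditional expectations satisfy \eqref{eq-bias}. Their coefficients have sum at most $d(\alpha)\le\Delta$, and sum of squares at most $4k$. So the sum of these terms has expectation at most $\Delta^{-2}$ in absolute value. By Hoeffding's inequality, it differs from its expectation by more than $\mu^{-1/4}/2$ with probability at most
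$$2\exp\left(-\frac{2(\mu^{-1/4}/2)^2}{4k\,(4\mu^{-1/3})^2}\right)=\exp(-\Omega(\mu^{1/6})).$$
As $8k\mu^{-1/3}+\Delta^{-2}<\mu^{-1/4}/2$ for large $\Delta$, this proves the Claim.

\medskip
Consider the following bad events: a node is not normal; the event in the Claim occurs for a node; an edge $e$ has $Z(e)=\{1,\ldots,k\}$. The last has probability $m^{-k}\le\Delta^{-8}$, so every bad event has probability at most $\Delta^{-8}$. Attach each event to the vertex of its node, or to one end of its edge. At most $2km+\Delta\le2\Delta$ events are attached to a vertex $v$. They are determined by the choices made at the vertices within distance three of $v$ and at the edges between these vertices. So each event is mutually independent of the events attached to vertices at distance more than six, and there are at most $4\Delta^7$ other events. By the Local Lemma, we can fix the choices so that no bad event occurs. Then every edge has an index, every node is normal, and $|X(\alpha)|\le\mu^{-1/4}$ for every $\alpha$.

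For an edge $\alpha\beta$ of $A$, let
$$z_0(\alpha\beta)=p(\alpha)+r(\alpha)+r(\beta)-\bar r(\alpha)-\bar r(\beta).$$
Then $1/40\le z_0(\alpha\beta)\le1$ for large $\Delta$. Since $d(\alpha)r(\alpha)=\varepsilon(\alpha)$ and $d(\alpha)\bar r(\alpha)=\sum_{\beta\in N(\alpha)}r(\beta)$, we have
$$\sum_{\beta\in N(\alpha)}z_0(\alpha\beta)=p(\alpha)d(\alpha)+\varepsilon(\alpha)-X(\alpha)=q-f(\alpha)-X(\alpha).$$
This sum lies between $\mu/80$ and $2k\mu$. Put
$$z=(1-80\mu^{-5/4})z_0,\qquad y(\alpha)=q-f(\alpha)-\sum_{\beta\in N(\alpha)}z(\alpha\beta).$$
Then $0\le y(\alpha)\le(160k+1)\mu^{-1/4}$. Let the $km$ nodes belonging to each vertex of $G$ form a group. The sum of $y$ over a group is $O(m\mu^{-1/4})=O(\Delta^{-1/24})$, which is less than $1$ for large $\Delta$. By Lemma \ref{lem-round}, $A$ has a spanning subgraph $M$ such that
$$f(\alpha)+d_M(\alpha)\in\{q-1,q\}$$
for every node $\alpha$, and the value $q-1$ occurs at most twice in each group.

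Let $G_s$ be the spanning subgraph of $G$ formed by the edges of index $s$ that are non-crossing or belong to $M$. We show that $G_s$ is $(m,q)$-layered with respect to $a_s$. The edges of layer $c$ at $v$ are all incident with the node $(v,s,c-2a_s(v))$, so there are at most $q$ of them. In a component of layer $c$, each edge joins a vertex of label $a$ to a vertex of label $c-a$, for some fixed $a\in\mathbb{Z}_m$. If $a\ne c-a$, then the labels give a bipartition of the component. If $a=c-a$, then $s\in Z(e)$ for each of its edges $e$. By the definition of the index these edges are crossing, so the sides give a bipartition.

Each vertex has degree at least $kmq-2$ in $G_1\cup\cdots\cup G_k$. The remaining edges are crossing, so they form a bipartite graph of maximum degree at most $\Delta-kmq+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
First we reduce to regular graphs. Assume $n_0=\sum_v(\Delta-d_G(v))>0$. There is an $n_0$-regular bipartite graph $\Gamma$ of girth at least $7$: take the bipartite double cover of an $n_0$-regular graph of girth at least $7$, which exists by \cite{ES}. Split $E(\Gamma)$ into $n_0$ perfect matchings, and allocate $\Delta-d_G(v)$ of them to each vertex $v$ of $G$. Replace each vertex of $\Gamma$ by a copy of $G$. For each edge of a matching allocated to $v$, join the two corresponding copies of $v$. The resulting graph is $\Delta$-regular and contains $G$. A cycle that uses a new edge gives a closed trail in $\Gamma$, so the girth is at least $7$. The Alon--Tarsi number does not increase on passing to a subgraph, so we may assume that $G$ is $\Delta$-regular.

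Apply Lemma \ref{lem-decompose}, and let $B$ be the bipartite graph obtained. Let $D$ be the even number in $\{\Delta-48mq+2,\ \Delta-48mq+3\}$. Then $D\ge\Delta/5$. By Vinogradov's theorem \cite{Vinogradov}, every sufficiently large odd integer is a sum of three odd primes. Applying it to $D+3$ gives $D=q_1+q_2+q_3$, where each $q_i+1$ is an odd prime. By K\"onig's theorem, $B$ is the union of $D$ matchings. So $B$ is the edge-disjoint union of three graphs, the $i$th of which is $(1,q_i)$-layered. By Theorem \ref{thm-layered},
$$\AT(L(G))\le48(mq+4)+D+12\le\Delta+207.$$
This proves Theorem \ref{thm-main}.
\end{proof}

\section{Some remarks and questions}

Schauz \cite{Schauz} proved that the paint number of a graph, which is the online version of its choice number, is at most its Alon--Tarsi number. So Theorem \ref{thm-main} also holds for online list edge colouring. It also shows that the same graphs have list total chromatic number at most $\Delta+209$: colour the vertices greedily from their lists, and then each edge loses at most two colours.

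We have not tried to optimize the constant $207$. Most of it comes from the $48$ labellings in Lemma \ref{lem-decompose}, which ensure that the ends of every edge differ in some label. Each application of Lemma \ref{lem-layer} costs four colours, so a new idea seems to be needed for the following question.

\begin{question}
Is there an integer $g$ such that every graph $G$ of girth at least $g$ has $\ch'(G)\le\Delta(G)+1$?
\end{question}

Theorem \ref{thm-layered} holds for all graphs. The girth is used only in the Claim in Lemma \ref{lem-decompose}, where the degree errors at distance two from a vertex are independent and so average out. In a dense graph, the errors caused by unequal sizes of the label classes are shared by many vertices, and this argument does not remove them.

\begin{question}
Is there a constant $C$ such that $\AT(L(G))\le\Delta(G)+C$ for every graph $G$? Does this hold for graphs of girth at least $5$?
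\end{question}

\end{document}
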